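\documentclass[11pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\D{\mathbb D}
\def\eps{\varepsilon}\def\ph{\varphi}
\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cI{\mathcal I}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cP{\mathcal P}
\DeclareMathOperator{\Id}{Id}\DeclareMathOperator{\Capa}{cap}

\title{No level lines or flow lines for the GFF above two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the couplings between SLE and the planar Gaussian free field have no counterpart for rougher fields, in the following sense. Let $A$ be any local set of the fractional Gaussian field of order $s\in(0,d/2)$, for instance the free field in dimension $d\ge3$. Then almost surely $A$ is polar wherever the conditional mean of the field is in $L^p$ with $p>4s/(d-2s)$. This exponent is optimal, and we decide the endpoint. By contrast, when $s=d/2$ there are non-polar local sets with bounded conditional mean in every dimension $d\ge2$. This answers a question of Lodhia, Sheffield, Sun and Watson for explorations of level line or flow line type. No moment, connectivity or filtration is assumed. The main tool is a dimension-free exponential inequality for decompositions of a Gaussian vector as a mixture of Gaussians.
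\end{abstract}

\section{Introduction}

The planar \textbf{Gaussian free field} (GFF) is not a function, and yet it has level lines \cite{SS,Dub}, flow lines \cite{MS} and exit sets from an interval \cite{ASW}. All of these are defined as \textbf{local sets}: random closed sets $A$ given which the field is the sum of a known part $h_A$ and a fresh GFF in the complement of $A$. Being local is not remarkable in itself, since every deterministic closed set is local. What distinguishes these examples is that $h_A$ is a very tame function. It is bounded for SLE$_4$, CLE$_4$ and the two-valued sets. For a flow line it grows at most logarithmically near the curve, and so is locally in every $L^p$, $p<\infty$.

The GFF belongs to the family of \textbf{fractional Gaussian fields} (FGF), indexed by a dimension $d$ and an order $s$. The order is $1$ for the GFF and $2$ for the membrane model, and the field fails to be a function when $s\le d/2$. Lodhia, Sheffield, Sun and Watson \cite[Section 13.2, Question 1]{LSSW} asked whether such fields have non-trivial local set explorations like those of imaginary geometry. We show that for $0<s<d/2$ they do not, and we find exactly how integrable $h_A$ can be.

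Let us give the definitions. Unless stated otherwise, $d\ge1$ and $0<s<d/2$, and we set
\[
\alpha:=d-2s,\qquad p_c:=\frac{4s}{d-2s}.
\]
Let $H$ be the completion of $C_c^\infty(\R^d)$ for the norm $\|u\|_s^2=(2\pi)^{-d}\int|\xi|^{2s}|\hat u(\xi)|^2d\xi$, with inner product $(\cdot,\cdot)_s$. For $U$ open, $\Pi_U$ denotes the orthogonal projection onto the closure of $C_c^\infty(U)$. The Riesz potential $R=(-\Delta)^{-s}$ is convolution with a positive multiple of $|x|^{-\alpha}$.

\begin{defn}
The FGF of order $s$ in an open set $D\subset\R^d$ is the centred Gaussian random distribution $h$ with covariance
\[
\E[(h,f)(h,f')]=G_D(f,f'):=(\Pi_DRf,\Pi_DRf')_s .
\]
\end{defn}

When $s=1$, $G_D$ is the Dirichlet Green function and $h$ is the GFF in $D$.

\begin{defn}\label{def:local}
Let $h$ be an FGF in $D$, coupled with a random relatively closed set $A\subset D$ and a random distribution $h_A$ on $D$. We call $A$ a \textbf{local set} with \textbf{conditional mean} $h_A$ if, given $\cF_A:=\sigma(A,h_A)$, the process $(h-h_A,f)_{f\in C_c^\infty(D)}$ is centred Gaussian with covariance $G_{D\setminus A}$.
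\end{defn}

This is the usual definition \cite{SS,ASW,WP}, except that we do not require $h_A$ to be harmonic off $A$. Note that $h_A$ is a distribution on all of $D$, including $A$. We write $h_A\in L^p_{\rm loc}(U)$ when its restriction to $U$ is given by a function in that space.

The energy of a measure $\mu$ is $\cI(\mu)=\iint|x-y|^{-\alpha}\mu(dx)\mu(dy)$. A Borel set is \textbf{polar} if it carries no probability measure of finite energy. Removing a closed polar set from $D$ leaves $G_D$ unchanged \cite{AH}, so the polar local sets are the trivial ones.

Our results rest on the following finite-dimensional statement. Throughout the paper, $[x]:=|x|\wedge1$.

\begin{prop}\label{prop:mix}
For each integer $q\ge1$ there exist $a,b>0$, depending only on $q$, with the following property. Let $Y$ be a centred Gaussian vector in $\R^n$ with covariance $\Sigma\le\Id$. Suppose that, given some $\sigma$-algebra $\cG$, $Y$ is Gaussian with mean $m$ and covariance $\Sigma-C$, where $C\ge0$. Then
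\[
\E\Big[\exp\Big(a\sum_{i=1}^nC_{ii}^q-b\sum_{i=1}^n[m_i]^{2q}\Big)\Big]\le1 .
\]
\end{prop}

From it we deduce the main theorem. For $p\in[1,\infty]$, consider the condition
\begin{equation}\label{eq:cond}
p>p_c\qquad\text{or}\qquad p=p_c\le4 .
\end{equation}

\begin{thm}\label{thm:main}
\begin{enumerate}[(1)]
\item Suppose that \eqref{eq:cond} holds, and let $A$ be a local set of the FGF in $D$. Almost surely, for every open $U\subset D$,
\[
h_A\in L^p_{\rm loc}(U)\quad\Longrightarrow\quad A\cap U\text{ is polar.}
\]
If $d\ge6s$, it is enough that $h_A$ be a signed Radon measure in $U$.
\item If \eqref{eq:cond} fails, the FGF in $\R^d$ has a non-polar local set $K$ with $h_K\in L^p_{\rm loc}(\R^d)$ almost surely. One can take $K$ to be deterministic.
\end{enumerate}
\end{thm}

For the GFF the thresholds are $L^4$, $L^2$ and $L^{4/3}$ in dimensions $3$, $4$ and $5$, endpoints included. For the membrane model in dimension $5$ the threshold is $L^8$, and the endpoint is excluded. Thus, on the $L^p$ scale, adapting the set to the field gains nothing at all. Below the threshold, integrability still limits the size of the set.

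\begin{thm}\label{thm:dim}
Let $1<p<p_c$ and let $A$ be a local set. Almost surely, for every open $U\subset D$ with $h_A\in L^p_{\rm loc}(U)$, the set $A\cap U$ has zero Hausdorff measure in dimension $d-p\alpha/2$.
\end{thm}

For example, a local set of the three-dimensional GFF with $h_A\in L^2_{\rm loc}(D)$ cannot disconnect a ball. For sets of moderate size, one only needs information about $h_A$ away from $A$.

\begin{corollary}\label{cor:thin}
Suppose that \eqref{eq:cond} holds, and let $A$ be a local set. Almost surely, the following holds for every bounded open $U\subset D$. If $A\cap U$ has upper Minkowski dimension less than $s+d/2$, and the restriction of $h_A$ to $U\setminus A$ is in $L^p(U\setminus A)$, then $A\cap U$ is polar.
\end{corollary}

In particular, no non-polar curve or surface in $\R^3$ of Minkowski dimension below $5/2$ is a local set of the GFF with bounded, or logarithmically growing, harmonic function.

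Finally, the assumption $s<d/2$ cannot be relaxed. The log-correlated field $s=d/2$ and its local sets are defined in the same way, using test functions of integral zero (see Section \ref{sec:log}).

\begin{prop}\label{prop:log}
Let $d\ge2$ and $s=d/2$. There is a domain $D\subset\R^d$ in which the FGF has a local set $A$ such that $A$ is a planar CLE$_4$ carpet and $h_A$ is a function bounded by a deterministic constant.
\end{prop}

So for $d\ge2$ and $0<s\le d/2$, non-trivial local sets with bounded conditional mean exist in some domain if and only if $s=d/2$.

The closest earlier work is that of Aru, Sep\'ulveda and Werner \cite{ASW}, who studied local sets with bounded $h_A$ in the plane, and of Sep\'ulveda \cite{Sep}, who studied local sets of the GFF in all dimensions. Sep\'ulveda showed that sets of Minkowski dimension below $1+d/2$ are thin, meaning that they carry no mass of the field, and he built small local sets that are not thin. We use his argument to pass from Theorem \ref{thm:main} to Corollary \ref{cor:thin}. These results do not decide whether $h_A$ can be bounded for a non-polar thin set when $d\ge3$. To our knowledge, Theorem \ref{thm:main} is new even for $s=1$ and $p=\infty$.

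\paragraph{Proof idea:} At scale $r$, averages of the field have size $r^{-\alpha/2}$, which suggests that the field cannot be bounded along a set that it sees. However, about $r^{-s-d/2}$ boxes of side $r$ do have an average of order one. When $d<6s$, this is far more than the $r^{-\alpha}$ boxes needed to build a non-polar set. So counting is not enough, and the Markov property has to be used.

We test the field against one normalised function $f_Q$ in each dyadic cube $Q$ of side $r$. The resulting vector is Gaussian, and it is also Gaussian given $\cF_A$. The variance lost by the coordinate $Q$ in this conditioning controls the relative capacity of $A\cap Q$. Proposition \ref{prop:mix} says that this loss must be paid for by large values of $(h_A,f_Q)$, and an $L^p$ function does not have enough of these.

For $n=1$, the proposition is a relative of the Burkholder--Davis--Gundy inequality for Brownian motion at a bounded stopping time. Summing such one-dimensional inequalities would only help if $\|h_A\|_{L^p}$ had moments. We cannot produce moments by stopping, because a local set comes with no filtration. The exponential form avoids this, and gives a conclusion even when $h_A\in L^p$ only on an event of small probability. The difficulty in proving it is that the off-diagonal entries of $C$ are arbitrary. We deal with them by revealing the coordinates one at a time and coupling a tilted law with the Gaussian one.

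\begin{remark}
The question in \cite{LSSW} is informal, and we have read it as asking for local sets whose conditional mean behaves as in the examples cited there. When $d<6s$, Theorem \ref{thm:main} does not exclude sets for which $h_A$ is a singular measure, like the planar first passage sets \cite{ALS}. Such sets are expected to arise from loop-soup clusters when $s=1$ and $d=3,4,5$; see \cite{Wer}.
\end{remark}

The set in Proposition \ref{prop:log} is lifted from a plane, and the domain is chosen for that purpose. This leaves the following open.

\begin{question}
For $d\ge3$, does the log-correlated field in the unit ball have a non-polar local set with bounded conditional mean? How large can its dimension be?
\end{question}

\section{Some deterministic estimates}

We write $\lesssim$ for an inequality up to a constant that does not depend on the scale, the cube or the set $A$. Let $\cD_k$ be the family of dyadic cubes $Q=x_Q+[0,r_k)^d$ of side $r_Q=r_k:=2^{-k}$, and let $\cD_k(Q_0)$ consist of those contained in $Q_0$. In this section $A$ is a fixed relatively closed subset of $D$, and $Q_0$ is a dyadic cube with $\overline{Q_0}\subset D$.

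\subsection{Capacity and dyadic cubes}

We use the tree form of the energy, due to Benjamini and Peres \cite{BP} and Pemantle and Peres \cite{PP}. For a finite measure $\mu$ on $Q\in\cD_k$, set
\[
\cE_Q(\mu):=\sum_{j\ge k}r_j^{-\alpha}\sum_{Q'\in\cD_j(Q)}\mu(Q')^2 .
\]
Then $\cE_Q(\mu)\asymp\cI(\mu)$. Indeed, the sum of $r_{Q'}^{-\alpha}$ over the cubes containing both $x$ and $y$ is $\lesssim|x-y|^{-\alpha}$. Conversely, $|x-y|^{-\alpha}\lesssim\sum_{j\ge k}r_j^{-\alpha}\mathbf 1_{\{|x-y|_\infty\le r_j\}}$ on $Q\times Q$, and the $j$th indicator has $\mu\otimes\mu$-integral at most $3^d\sum_{Q'\in\cD_j}\mu(Q')^2$.

Let $\kappa_Q$ be the supremum of $1/\cE_Q(\mu)$ over probability measures $\mu$ on $A\cap Q$, with $\kappa_Q=0$ if this set is empty. The \textbf{relative capacity} of $A$ in $Q$ is
\[
\gamma_Q:=r_Q^{-\alpha}\kappa_Q\in[0,1].
\]
We also put
\[
\Lambda_k(q):=\sum_{Q\in\cD_k(Q_0)}\gamma_Q^q,\qquad S_k:=\sum_{Q\in\cD_k(Q_0)}\kappa_Q=r_k^\alpha\Lambda_k(1).
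\]
The next lemma plays the role of Wiener's test and the Kellogg property.

\begin{lemma}\label{lem:tree}
We have $0\le S_{k+1}-S_k\lesssim r_k^\alpha\Lambda_k(2)$. If $(S_k)$ is bounded, then $A\cap Q_0$ is polar.
\end{lemma}

\begin{proof}
Let $Q$ have side $r$, and let $\sigma\le2^dr^\alpha$ be the sum of $\kappa_{Q'}$ over its children. If $\sigma=0$ then $\kappa_Q=0$. Otherwise, optimising over the masses given to the children yields the series and parallel law $1/\kappa_Q=r^{-\alpha}+1/\sigma$. Hence $\sigma=\kappa_Q(1+r^{-\alpha}\sigma)\le(1+2^d)\kappa_Q$, and
\[
0\le\sigma-\kappa_Q=r^{-\alpha}\kappa_Q\sigma\le(1+2^d)r^\alpha\gamma_Q^2 .
\]
Summing over $Q$ gives the first claim.

Now let $\mu$ be a probability measure of finite energy on $A\cap Q_0$. Since $\mu(Q)^2\le\kappa_Q\cE_Q(\mu|_Q)$, Cauchy--Schwarz gives
\[
1\le S_k\sum_{Q\in\cD_k(Q_0)}\cE_Q(\mu|_Q).
\]
The last sum is a tail of the convergent series $\cE_{Q_0}(\mu)$. So $S_k\to\infty$.
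\end{proof}

\subsection{A family of test functions}

Take a real, even, non-zero $f_0\in C_c^\infty(\R^d)$ with $\hat f_0\ge0$, and let $f:=(-\Delta)^df_0$. By Fourier inversion $Rf(0)>0$, so after dilating $f_0$ we may assume that $Rf>0$ on $[0,1]^d$. For $Q$ of side $r$, define
\[
f_Q(x):=r^{-s-d/2}f\big((x-x_Q)/r\big).
\]
By scaling,
\begin{equation}\label{eq:pos}
Rf_Q\gtrsim r^{-\alpha/2}\quad\text{on }Q.
\end{equation}
The $2\pi\mathbb Z^d$-periodisation of $|\xi|^{-2s}|\hat f(\xi)|^2$ is bounded. By Parseval's identity and scaling, we can therefore multiply $f$ by a small positive constant so that
\begin{equation}\label{eq:bessel}
\Big\|\sum_{Q\in\cD_k}a_QRf_Q\Big\|_s^2\le\sum_{Q\in\cD_k}a_Q^2
\end{equation}
for all $k$ and all finitely supported $(a_Q)$. We fix this $f$ from now on. We also write
\[
\delta(p):=d-p\alpha/2,\qquad\text{so that}\quad\delta(p_c)=\alpha,\quad\delta(1)=s+d/2 .
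\]

\begin{lemma}\label{lem:coef}
\begin{enumerate}[(a)]
\item If $F$ is a finite signed measure, then $\sum_{Q\in\cD_k}|(F,f_Q)|\lesssim r_k^{-\delta(1)}|F|(\R^d)$.
\item If $N\ge2$, $1<p\le N$ and $F\in L^p(\R^d)$, then
\[
\sum_{k\ge0}r_k^{\delta(p)}\sum_{Q\in\cD_k}[(F,f_Q)]^N\lesssim\|F\|_{L^p}^p .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\sum_{Q\in\cD_k}|f_Q|\lesssim r_k^{-s-d/2}$.

For (b), suppose first that $p<N$. We have $|(F,f_Q)|\lesssim r_Q^{\alpha/2}MF(x)$ for all $x\in Q$, where $M$ is the Hardy--Littlewood maximal operator. So the left-hand side is at most a constant times
\[
\int\sum_kr_k^{-p\alpha/2}\big[r_k^{\alpha/2}MF(x)\big]^Ndx\lesssim\int(MF)^p\lesssim\|F\|_{L^p}^p ,
\]
where we summed two geometric series.

When $p=N$, it suffices to show that the map $F\mapsto F_Q:=r_Q^{-\alpha/2}(F,f_Q)$ is bounded from $L^p$ to the $\ell^p$ space with weights $r_Q^d$. This is clear for $p=\infty$. For $p=2$, Parseval's identity for Fourier series and Cauchy--Schwarz give
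\[
\sum_{Q\in\cD_k}r_k^dF_Q^2\lesssim\int|\hat F(\xi)|^2|\hat f(r_k\xi)|\,d\xi,
\]
because the periodisation of $|\hat f|$ is bounded. Moreover $\sum_k|\hat f(r_k\xi)|$ is bounded, since $\hat f$ is a Schwartz function vanishing at $0$. The Riesz--Thorin theorem completes the proof.
\end{proof}

\subsection{Capacity and loss of variance}

\begin{lemma}\label{lem:var}
Let $c_Q:=G_D(f_Q,f_Q)-G_{D\setminus A}(f_Q,f_Q)$. There is $k_0$ such that for $k\ge k_0$ and $Q\in\cD_k(Q_0)$, we have $f_Q\in C_c^\infty(D)$ and
\[
\gamma_Q\lesssim c_Q+r_k^d .
\]
Here $k_0$ and the constant may depend on $D$ and $Q_0$, but not on $A$.
\end{lemma}

\begin{proof}
Write $u=Rf_Q$ and $r=r_k$. Fix $\chi\in C_c^\infty(D)$ equal to $1$ near $\overline{Q_0}$. For large $k$, the supports of $f_Q$ and $1-\chi$ are at a distance bounded below. Moving $(-\Delta)^d$ onto the Riesz kernel, we get $|\partial^\nu u(x)|\lesssim r^{2d}(1+|x|)^{-2d}$ on the support of $1-\chi$, for $|\nu|\le d$. As $\chi u\in C_c^\infty(D)$ and $s\le d$,
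\[
\|u-\Pi_Du\|_s^2\le\|(1-\chi)u\|_s^2\lesssim r^d .
\]
Therefore $\|u-\Pi_{D\setminus A}u\|_s^2=c_Q+\|u-\Pi_Du\|_s^2\lesssim c_Q+r^d$.

Let $\mu$ be a probability measure of finite energy on $A\cap Q$. Then $R\mu\in H$ and $\|R\mu\|_s^2\asymp\cE_Q(\mu)$. Also $(v,R\mu)_s=\int v\,d\mu=0$ for all $v\in C_c^\infty(D\setminus A)$. Using \eqref{eq:pos},
\[
r^{-\alpha}\lesssim\Big(\int u\,d\mu\Big)^2=(u-\Pi_{D\setminus A}u,R\mu)_s^2\lesssim(c_Q+r^d)\,\cE_Q(\mu).
\]
It remains to optimise over $\mu$.
\end{proof}

\section{An inequality for Gaussian mixtures}

We first record what Proposition \ref{prop:mix} says about local sets, and then prove it.

\begin{corollary}\label{cor:key}
Let $A$ be a local set. Almost surely, for every dyadic cube $Q_0$ with $\overline{Q_0}\subset D$ and every integer $q\ge1$, we have for all large $k$
\begin{equation}\label{eq:key}
\Lambda_k(q)\lesssim k+\sum_{Q\in\cD_k(Q_0)}[(h_A,f_Q)]^{2q}.
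\end{equation}
\end{corollary}

\begin{proof}
There are countably many pairs $(Q_0,q)$, so we may fix one. For $k\ge k_0$, let $Y=((h,f_Q))_{Q\in\cD_k(Q_0)}$. Its covariance $\Sigma$ is at most $\Id$ by \eqref{eq:bessel}. Given $\cF_A$, it is Gaussian with mean $m_Q=(h_A,f_Q)$ and covariance $\Sigma-C$, where $C$ is the Gram matrix of the vectors $(\Pi_D-\Pi_{D\setminus A})Rf_Q$. In particular $C\ge0$ and $C_{QQ}=c_Q$. By Proposition \ref{prop:mix} and Markov's inequality,
\[
a\sum_Qc_Q^q\le k+b\sum_Q[m_Q]^{2q}
\]
with probability at least $1-e^{-k}$. We conclude by the Borel--Cantelli lemma and Lemma \ref{lem:var}.
\end{proof}

For the rest of this section $N:=2q$, and \emph{all constants depend only on $q$}. We need a bounded substitute for the Hermite polynomial of degree $N$. It is built from the space-time harmonic functions $e^{j^2v/2}\cos(jx)$, which also underlie the use of imaginary chaos for planar two-valued sets in \cite{SSV}.

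\begin{lemma}\label{lem:phi}
There are a trigonometric polynomial $g$ with $|g|\le1$, and constants $a_0,b_0>0$ and $c_0\in(0,1/4]$, such that the following holds. Let $\ph(x,v):=\E[g(x+\sqrt{1-v}\,Z)]$, with $Z$ a standard Gaussian. For $x,w\in\R$ and $v\in[0,1]$,
\begin{gather}
|\ph(x,v)|\lesssim([x]+\sqrt v)^N,\qquad|\partial_x\ph(x,v)|\lesssim([x]+\sqrt v)^{N-1},\label{eq:phi1}\\
|\ph(x+w,v)-\ph(x,v)|\lesssim[w]\,([x]+[w]+\sqrt v)^{N-1},\label{eq:phi2}\\
\ph(x,v)\ge a_0v^q-b_0[x]^N\qquad\text{if }v\le c_0.\label{eq:phi3}
\end{gather}
\end{lemma}

\begin{proof}
Write $(\cos x-1)^q=\sum_{j=0}^q\omega_j\cos(jx)$. Let $g(x)=\lambda\sum_j\omega_je^{j^2/2}\cos(jx)$, with $\lambda>0$ small enough that $|g|\le1$. Then $\ph(x,v)=\lambda\sum_j\omega_je^{j^2v/2}\cos(jx)$, so that
\[
\ph(x,0)=\lambda(\cos x-1)^q,\qquad\partial_v\ph=-\tfrac12\partial_x^2\ph .
\]
Hence $\partial_v^i\partial_x^l\ph(0,0)=0$ whenever $2i+l<N$, while $\partial_v^q\ph(0,0)=\lambda4^{-q}N!>0$.

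Taylor's theorem gives \eqref{eq:phi1} for $|x|\le1$, and for $|x|>1$ it holds because $\ph$ and $\partial_x\ph$ are bounded. The bound \eqref{eq:phi2} follows from \eqref{eq:phi1} if $|w|\le1$, and from $|\ph|\le1$ otherwise. Finally, $\ph(0,v)\ge2a_0v^q$ on $[0,c_0]$ for suitable $a_0$ and $c_0$. Then \eqref{eq:phi3} follows from \eqref{eq:phi2} and Young's inequality.
\end{proof}

\begin{lemma}\label{lem:prod}
There is $\eps\in(0,1/4]$ such that the following holds for all $n$. If $X$ is Gaussian in $\R^n$ with mean $m$ and covariance $\Id-C$, where $0\le C\le c_0\Id$, then
\[
\log\E\Big[\prod_{i=1}^n\big(1+\eps g(X_i)\big)\Big]\ge\eps\sum_{i=1}^n\Big(\frac{a_0}2C_{ii}^q-2b_0[m_i]^N\Big).
\]
\end{lemma}

\begin{proof}
Write $c_i=C_{ii}$ and $T:=\sum_i(c_i^q+[m_i]^N)$. Denote by $J$ the expectation in the statement. The constants below do not depend on $\eps$.

\medskip
\emph{Step 1: revealing the coordinates in turn.} Write $\Id-C=LL^\top$, with $L$ lower triangular with positive diagonal. Let $B$ be the strictly lower triangular part of $L$. Since $\|L\|\le1$ in operator norm, we have $\|B\|\le2$. Put
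\[
v_i:=1-L_{ii}^2=c_i+\sum_jB_{ij}^2 .
\]
From $(\Id-C)^{-1}\le\Id+2C$ we get $L_{ii}^{-2}\le((\Id-C)^{-1})_{ii}\le1+2c_i$. Thus
\begin{equation}\label{eq:row}
v_i\le2c_i,\qquad\sum_jB_{ij}^2\le c_i .
\end{equation}
For $\zeta\in\R^n$, let $y_i:=m_i+(B\zeta)_i$. This depends only on $\zeta_1,\dots,\zeta_{i-1}$, and so does
\[
\ell_i(x):=\frac{1+\eps g(y_i+L_{ii}x)}{1+\eps\ph(y_i,v_i)} ,
\]
which is a probability density with respect to the standard Gaussian law.

If $\zeta$ is a standard Gaussian vector, then $(y_i+L_{ii}\zeta_i)_i$ has the law of $X$. From now on, we instead sample $\zeta_1,\dots,\zeta_n$ successively, $\zeta_i$ having conditional density $\ell_i$. This change of measure gives $J=\E[\prod_i(1+\eps\ph(y_i,v_i))]$. By Jensen's inequality, and since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$ and $|\ph|\le1$,
\begin{equation}\label{eq:jensen}
\log J\ge\eps\,\E\sum_i\ph(y_i,v_i)-\eps^2\,\E\sum_i|\ph(y_i,v_i)| .
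\end{equation}

\emph{Step 2: coupling with a Gaussian vector.} Observe that $1-2\eps\le\ell_i\le1+3\eps$. So we may carry out the $i$th step as follows. Draw a standard Gaussian $Z_i$, independent of the past. Independently, with probability $1-2\eps$, set $\zeta_i=Z_i$. Otherwise draw $\zeta_i$ from the density $(\ell_i-1+2\eps)/(2\eps)$, which is at most $5/2$.

Let $\beta_i$ be the conditional mean of $\zeta_i$ given the first $i-1$ steps, and let $e_i:=\zeta_i-Z_i-\beta_i$. The $e_i$ are martingale differences with $\E[|e_i|^N]\lesssim\eps$. By the inequalities of Burkholder and Minkowski, together with \eqref{eq:row},
\begin{equation}\label{eq:burk}
\E[|(Be)_i|^N]\lesssim\Big(\sum_jB_{ij}^2\,\E[|e_j|^N]^{2/N}\Big)^q\lesssim\eps c_i^q .
\end{equation}
Gaussian integration by parts and \eqref{eq:phi1} give
\begin{equation}\label{eq:drift}
|\beta_i|=\frac{\eps L_{ii}|\partial_x\ph(y_i,v_i)|}{1+\eps\ph(y_i,v_i)}\lesssim\eps\,([y_i]+\sqrt{v_i})^{N-1}.
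\end{equation}
Now decompose
\[
y=z+w,\qquad z:=m+BZ,\qquad w:=Be+B\beta .
\]
The variable $z_i$ is Gaussian with mean $m_i$ and variance $v_i-c_i\le c_i$. Consequently, with $t_i:=[z_i]+\sqrt{v_i}$,
\begin{equation}\label{eq:z}
\E[\ph(z_i,v_i)]=\ph(m_i,c_i),\qquad\E\sum_it_i^N\lesssim T .
\end{equation}

\emph{Step 3: the perturbation is small.} Let $W:=\E\sum_i[w_i]^N$, which is finite. We have $t_i+[w_i]\le3$ and $2N-2\ge N$, so \eqref{eq:drift} and \eqref{eq:z} imply
\[
\E\sum_i\beta_i^2\lesssim\eps^2\,\E\sum_i(t_i+[w_i])^N\lesssim\eps^2(T+W).
\]
Moreover $[w_i]^N\lesssim|(Be)_i|^N+(B\beta)_i^2$. Using \eqref{eq:burk} and $\|B\|\le2$, we obtain $W\lesssim\eps T+\eps^2(T+W)$. For $\eps$ small this means that $W\lesssim\eps T$.

By \eqref{eq:phi2} and H\"older's inequality, it follows that
\[
\E\sum_i|\ph(y_i,v_i)-\ph(z_i,v_i)|\lesssim W^{1/N}(T+W)^{1-1/N}\lesssim\eps^{1/N}T .
\]
By \eqref{eq:phi1}, we also have $\E\sum_i|\ph(y_i,v_i)|\lesssim T$. Inserting these two bounds and \eqref{eq:z} into \eqref{eq:jensen}, we find a constant $C_1$ such that
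\[
\log J\ge\eps\Big(\sum_i\ph(m_i,c_i)-C_1\eps^{1/N}T\Big).
\]
The lemma follows from \eqref{eq:phi3} once $C_1\eps^{1/N}\le\min(a_0/2,b_0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mix}]
Let $Y'$ be centred Gaussian with covariance $\Id-c_0\Sigma$, independent of $(Y,\cG)$. Then $X:=\sqrt{c_0}\,Y+Y'$ is a standard Gaussian vector. Since $\ph(0,0)=0$,
\[
\E\Big[\prod_i(1+\eps g(X_i))\Big]=1 .
\]
Given $\cG$, the vector $X$ is Gaussian with mean $\sqrt{c_0}\,m$ and covariance $\Id-c_0C$, and $0\le C\le\Sigma\le\Id$. Applying Lemma \ref{lem:prod} conditionally on $\cG$ gives the result, with $a=\eps a_0c_0^q/2$ and $b=2\eps b_0$.
\end{proof}

\section{Polarity and dimension of local sets}

We work on the almost sure event of Corollary \ref{cor:key}. An open set $U$ is a countable union of dyadic cubes $Q_0$ with $\overline{Q_0}\subset U$, so it is enough to consider $A\cap Q_0$ for one such cube. Let $F=\chi h_A$, where $\chi\in C_c^\infty(U)$ equals $1$ near $\overline{Q_0}$. For large $k$ we may replace $h_A$ by $F$ in \eqref{eq:key}. If $h_A\in L^p_{\rm loc}(U)$, Lemma \ref{lem:coef}(b) then shows that
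\begin{equation}\label{eq:sum}
\sum_kr_k^{\delta(p)}\Lambda_k(q)<\infty\qquad\text{provided that }1<p\le2q\text{ and }\delta(p)>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(1)]
By Lemma \ref{lem:tree}, we need to show that $(S_k)$ is bounded. There are three cases.

Suppose that $p_c\le1$, that is, $d\ge6s$. Here we only use that $F$ is a finite measure. By \eqref{eq:key} with $q=1$ and Lemma \ref{lem:coef}(a),
\[
S_k\lesssim kr_k^\alpha+r_k^{\alpha-\delta(1)}|F|(\R^d),
\]
and $\alpha-\delta(1)=d/2-3s\ge0$.

Suppose that $1<p_c\le4$. We may take $p=p_c$. Then \eqref{eq:sum} with $q=2$ reads $\sum_kr_k^\alpha\Lambda_k(2)<\infty$, so the increments of $S_k$ are summable by Lemma \ref{lem:tree}.

Suppose that $p>p_c>4$. Decreasing $p$, we may assume that $0<\delta(p)<\alpha$. Choose an integer $q\ge p/2$. Distinguishing whether $\gamma_Q\le k^{-2}$ or not, we see that $\gamma_Q^2\le k^{-2}\gamma_Q+k^{2q}\gamma_Q^q$. So by Lemma \ref{lem:tree} and \eqref{eq:sum}, there is a finite random $C_2$ such that for large $k$
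\[
S_{k+1}\le(1+C_2k^{-2})S_k+C_2k^{2q}r_k^{\alpha-\delta(p)} .
\]
Both $k^{-2}$ and the last term are summable, and so $(S_k)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Let $\delta=\delta(p)$, which is larger than $\alpha$. For a dyadic cube $Q\subset Q_0$, let $\mathcal M(Q)$ be the infimum of $\sum_ir_{Q_i}^\delta$ over countable covers of $A\cap Q$ by dyadic cubes $Q_i\subset Q$. This is comparable to the $\delta$-dimensional Hausdorff content of $A\cap Q$. Call $Q$ \emph{heavy} if $\mathcal M(Q)>r_Q^\delta/2$.

Frostman's lemma \cite[Theorem 8.8]{Mat} provides a measure $\mu$ on the Borel set $A\cap Q$ with $\mu(Q)\gtrsim\mathcal M(Q)$, and with $\mu(Q')\le r_{Q'}^\delta$ for all dyadic $Q'$. Since $\delta>\alpha$, we have $\cE_Q(\mu)\lesssim r_Q^{\delta-\alpha}\mu(Q)$. If $Q$ is heavy, then
\[
\gamma_Q\ge r_Q^{-\alpha}\mu(Q)^2/\cE_Q(\mu)\gtrsim1 .
\]
By \eqref{eq:sum} with any $q\ge p/2$, the sum of $r_Q^\delta$ over heavy cubes is finite. So the set of points lying in infinitely many heavy cubes has zero $\delta$-dimensional measure.

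It remains to consider, for each $k$, the set $E_k$ of points of $A\cap Q_0$ lying in no heavy cube of side at most $r_k$. A dyadic cube $Q\subset Q_0$ of side at most $r_k$ which meets $E_k$ is not heavy. Hence $E_k\cap Q$ can be covered by dyadic subcubes with $\sum_ir_{Q_i}^\delta\le\frac23r_Q^\delta$. Starting from the finite cover $\cD_k(Q_0)$ and iterating, we see that $E_k$ has zero $\delta$-dimensional content, and therefore zero measure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thin}]
We follow the thinness argument of \cite{Sep}. Take a non-negative $\theta\in C_c^\infty(\R^d)$ whose integer translates sum to $1$, and let $\theta_Q=\theta((\cdot-x_Q)/r_Q)$. Fix $\psi\in C_c^\infty(D)$. The variable $(h,\psi\theta_Q)$ is centred Gaussian with variance $\lesssim r_Q^{2d-\alpha}=r_Q^{d+2s}$, and $(h_A,\psi\theta_Q)$ is its conditional expectation. By Jensen's inequality,
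\[
\E\big[\exp\big(r_Q^{-s-d/2}|(h_A,\psi\theta_Q)|\big)\big]\lesssim1 .
\]
So by the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{eq:small}
\max_{Q\in\cD_k}|(h_A,\psi\theta_Q)|\le2dk\,r_k^{s+d/2}\quad\text{for all large }k.
\end{equation}
We may assume this simultaneously for a countable dense set of $\psi\in C_c^\infty(O)$, for every rational ball $O$ with $\overline O\subset D$.

Let $U$ be as in the statement, and take such a $\psi$ with $\overline O\subset U$. Split $\psi=\sum_{Q\in\cD_k}\psi\theta_Q$ according to whether the support of $\psi\theta_Q$ meets $A$. By \eqref{eq:small} and the dimension assumption, the terms that do so contribute $o(1)$ to $(h_A,\psi)$. By dominated convergence, the contribution of the other terms tends to $\int_{U\setminus A}h_A\psi$. Hence $h_A\in L^p(O)$, and Theorem \ref{thm:main}\,(1) shows that $A\cap O$ is polar. Countably many such balls cover $U$.
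\end{proof}

\section{Examples and end of the proofs}

\subsection{A Cantor set}

For $E$ compact, let $\Capa(E)$ be the supremum of $1/\cI(\mu)$ over probability measures on $E$. We use the following fact \cite[Corollary 3.3.4]{AH}. The Bessel capacity of $E$ is comparable to the infimum of $\|\eta\|_{H^s}^2$ over Schwartz functions $\eta$ equal to $1$ near $E$, where $H^s$ is the inhomogeneous Sobolev space. For subsets of a fixed ball, this capacity is $\lesssim\Capa(E)$, because the Bessel kernel of order $2s$ is $\gtrsim|x|^{-\alpha}$ on bounded sets.

\begin{lemma}\label{lem:bump}
Let $K$ be compact and $P:=\Id-\Pi_{\R^d\setminus K}$. Suppose that $u$ is smooth, is supported in a closed ball $O$ of radius $2r$, and satisfies $|\partial^\nu u|\le r^{-|\nu|}$ for $|\nu|\le d$. Then $\|Pu\|_s^2\lesssim\Capa(K\cap O)$.
\end{lemma}

\begin{proof}
Both sides scale like $r^\alpha$, so we take $r=1$. If $\eta=1$ near $K\cap O$, then $u(1-\eta)\in C_c^\infty(\R^d\setminus K)$. Thus $\|Pu\|_s\le\|u\eta\|_s\lesssim\|\eta\|_{H^s}$, and we optimise over $\eta$.
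\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(2)]
Either $p<p_c$ or $p=p_c>4$. Increasing $p$ in the first case, we may assume that $p>1$. Fix $\tau>0$, with $\tau<p/2-2$ in the second case.

Starting from the unit cube, we keep $N_k$ dyadic cubes at generation $k$, as follows. If $N_k<2^{\alpha k}(k+1)^{1+\tau}$, we keep all the children of each cube kept at generation $k$. Otherwise we keep one child of each. As $0<\alpha<d$, this gives
\[
N_k\asymp2^{\alpha k}(k+1)^{1+\tau}.
\]
Let $K$ be the intersection over $k$ of the unions of the closures of these cubes. Its natural probability measure gives mass $\lesssim1/N_k$ to balls of radius $r_k$. This measure has energy $\lesssim\sum_k2^{\alpha k}/N_k<\infty$, so $K$ is not polar.

Let $O$ be a closed ball of radius $2r_j$, with $j\ge0$. For each $l\ge j$, the set $K\cap O$ is covered by $\lesssim N_l/N_j$ sets of diameter $r_l$. By Cauchy--Schwarz, any probability measure on $K\cap O$ has energy $\gtrsim\sum_{l\ge j}2^{\alpha l}N_j/N_l\gtrsim2^{\alpha j}(j+1)$. That is,
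\begin{equation}\label{eq:capK}
\Capa(K\cap O)\lesssim2^{-\alpha j}(j+1)^{-1}.
\end{equation}

Write $(h,\psi)=\mathcal W(R\psi)$, with $\mathcal W$ an isonormal Gaussian process on $H$. Then $K$ is a local set, whose conditional mean is the Gaussian random distribution $(h_K,\psi)=\mathcal W(PR\psi)$. Let $\rho_n^x$ be a standard mollifier at scale $r_n$ centred at $x$, and let $u=R\rho_n^x$. Then $|\partial^\nu u(y)|\lesssim(|x-y|+r_n)^{-\alpha-|\nu|}$.

Using a dyadic partition of unity around $x$, write $u=\sum_{j\le n}u_j$, where $u_j$ is supported in the closed ball of radius $2r_j$ around $x$ and $|\partial^\nu u_j|\lesssim r_j^{-\alpha-|\nu|}$. For $j<0$ we use $\|u_j\|_s\lesssim2^{\alpha j/2}$. For $j\ge0$ we use Lemma \ref{lem:bump} and \eqref{eq:capK}. Uniformly in $n$, this gives
\[
\E[(h_K,\rho_n^x)^2]^{1/2}=\|Pu\|_s\lesssim V(x):=1+\sum_{j\ge0}\frac{2^{\alpha j/2}}{(j+1)^{1/2}}\mathbf 1_{\{d(x,K)\le2r_j\}} .
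\]
For $x\notin K$, the sum is comparable to its last non-zero term. The $2r_j$-neighbourhood of $K$ has volume $\lesssim N_j2^{-dj}$, and in particular $K$ has measure zero. So for any fixed ball $O'$,
\[
\int_{O'}V^p\lesssim1+\sum_{j\ge0}2^{j\alpha(p-p_c)/2}(j+1)^{1+\tau-p/2}<\infty .
\]
By Gaussianity, $\sup_n\E\int_{O'}|(h_K,\rho_n^x)|^pdx<\infty$. By Fatou's lemma, the mollifications of $h_K$ almost surely have a subsequence that is bounded in $L^p(O')$. They converge to $h_K$ as distributions, and $p>1$, so $h_K\in L^p(O')$.
\end{proof}

\subsection{The log-correlated field}\label{sec:log}

Now let $s=d/2$. Let $\dot H^{-s}$ be the Hilbert space of tempered distributions whose Fourier transform is a function in $L^2((2\pi)^{-d}|\xi|^{-2s}d\xi)$. It contains every test function $\psi$ of integral zero. For $K$ closed, let $\mathcal V(K)$ be the subspace of those supported in $K$. The covariance of the field in $U$ is
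\begin{equation}\label{eq:dual}
G_U(\psi,\psi):=\sup\{(\psi,u)^2:u\in C_c^\infty(U),\ \|u\|_s\le1\}=\operatorname{dist}\big(\psi,\mathcal V(U^c)\big)^2 ,
\end{equation}
where the equality is Hilbert space duality. For $s<d/2$ the same formula gives our earlier $G_U$. Local sets are defined as in Definition \ref{def:local}, with test functions of integral zero.

We combine two known facts. The first is that the log-correlated field restricts to a GFF on planes \cite{DRSV,LSSW}; we derive the form that we need below. The second is the coupling of Miller and Sheffield (see \cite{ASW}): the CLE$_4$ carpet $A$ in the unit disc $\D$ is a local set of the planar GFF $\Gamma$ in $\D$, and $\Gamma_A$ is a function bounded by a deterministic constant.

\begin{proof}[Proof of Proposition \ref{prop:log}]
We may assume that $d\ge3$. Write points as $(x,y)\in\R^2\times\R^{d-2}$ and frequencies as $(\xi,\eta)$, and regard $\D$ as a subset of the plane $\cP=\{y=0\}$.

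A tempered distribution supported in $\cP$ has a Fourier transform that is polynomial in $\eta$. Only constant polynomials are square integrable against $(|\xi|^2+|\eta|^2)^{-d/2}d\eta$, and this measure has mass proportional to $|\xi|^{-2}$. So $\mathcal V(\cP)$ consists of the distributions $t\otimes\delta_0$ with $t\in\dot H^{-1}(\R^2)$, and $\|t\otimes\delta_0\|=c\|t\|$ for a constant $c>0$.

Let $\psi^\flat\otimes\delta_0$ be the orthogonal projection of $\psi$ onto $\mathcal V(\cP)$. Then $\widehat{\psi^\flat}(\xi)$ is the average of $\hat\psi(\xi,\cdot)$ under the above measure, normalised to have mass one. This normalised measure is the law of $|\xi|Z/\sqrt{2\mathbf e}$, where $Z$ is a standard Gaussian in $\R^{d-2}$ and $\mathbf e$ is an independent exponential variable of mean one. Therefore
\[
\widehat{\psi^\flat}(\xi)=\iint\psi(x,y)\,e^{-i\xi\cdot x}\,\E\big[e^{-|\xi|^2|y|^2/(4\mathbf e)}\big]\,dx\,dy .
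\]
In other words, $\psi^\flat$ is the image of $\psi$ under the Markov kernel $\pi$ that sends $(x,y)$ to $x+|y|Z'/\sqrt{2\mathbf e}$, with $Z'$ an independent standard Gaussian in $\R^2$. Note that $\psi^\flat\in L^2(\R^2)$, since its Fourier transform decays rapidly. By \eqref{eq:dual} and Pythagoras' theorem, for every closed $K\subset\cP$,
\begin{equation}\label{eq:split}
G_{\R^d\setminus K}(\psi,\psi)=G_{\R^d\setminus\cP}(\psi,\psi)+c^2G^{\rm pl}_{\cP\setminus K}(\psi^\flat,\psi^\flat),
\end{equation}
where $G^{\rm pl}$ is the covariance of the planar GFF.

Take $D=\R^d\setminus(\cP\setminus\D)$. Let $(\Gamma,A,\Gamma_A)$ be the CLE$_4$ coupling, extended by zero outside $\D$. By continuity, it can be tested against $L^2$ functions. Let $h^0$ be an independent centred Gaussian field with covariance $G_{\R^d\setminus\cP}$, and set
\[
(h,\psi):=(h^0,\psi)+c\,(\Gamma,\psi^\flat),\qquad h_A(x,y):=c\int\Gamma_A(x')\,\pi((x,y),dx').
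\]
Then $h_A$ is bounded by a deterministic constant, and $(h_A,\psi)=c\,(\Gamma_A,\psi^\flat)$. By \eqref{eq:split}, $h$ is the FGF in $D$. By \eqref{eq:split} again, given $(A,\Gamma_A)$, the field $h-h_A$ is centred Gaussian with covariance $G_{D\setminus A}$. So $A$ is a local set, as required.
\end{proof}

\end{document}
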